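\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Secant varieties of Veronese embeddings with only trivial singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Unless it fills the ambient space, the secant variety $\sigma_k(v_d(\PP^n))$ of a Veronese variety is singular along $\sigma_{k-1}(v_d(\PP^n))$. We find all $(k,d,n)$ for which it has no other singular point. For $d\ge3$ and $n\ge2$, this happens exactly when $k\le d/\gcd(2,d)$ and either $n\le3$ or $k\le5$, and in six sporadic cases. We also decide, for all $(k,d,m,n)$, whether the $m$-subsecant locus contains a non-trivial singular point. This refines the trichotomy of Furukawa and Han, which for $m\ge2$ describes the general point of that locus. For $k\le d$, we determine the entire singular locus when $n\le3$ or $k\le5$.
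\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\CC$. Let $v_d:\PP^n\to\PP^N$, $N=\binom{n+d}{d}-1$, be the $d$-uple Veronese embedding. Its \emph{$k$-th secant variety}
\[
\sigma_k=\sigma_k(v_d(\PP^n))=\overline{\{[\ell_1^d+\dots+\ell_k^d]\}}\subset\PP^N
\]
parameterizes the forms of degree $d$ in $n+1$ variables of border rank at most $k$. If $\sigma_k\ne\PP^N$, then $\sigma_{k-1}\subset\Sing(\sigma_k)$. Following \cite{FH}, we call a singular point outside $\sigma_{k-1}$ \emph{non-trivial}. This paper answers the question:
\begin{center}
For which $k,d,n$ does $\sigma_k(v_d(\PP^n))$ have a non-trivial singular point?
\end{center}

There is no such point if $n=1$ or $d=2$ (see \cite{IK}), or if $k=2$ \cite{Kan}. For $k=3$ there is one exactly when $d=4$ and $n\ge3$ \cite{Han}. In the range $d\ge2k-1$, Choi, Lacini, Park and Sheridan proved that $\Sing(\sigma_k)=\sigma_{k-1}$ if and only if $n\le3$ or $k\le5$ \cite[Corollary E]{CLPS}; see also the work of Buczy\'nski and Keneshlou \cite{BK}.

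For arbitrary $k$, Furukawa and Han \cite{FH} studied the \emph{$m$-subsecant loci}
\[
\Sigma_{k,d}(m)=\bigcup_{\PP^m\subset\PP^n}\sigma_k(v_d(\PP^m)),\qquad 1\le m<\min\{k-1,n\}.
\]
Their main result is a trichotomy. With listed exceptions, $\sigma_k$ is smooth at a general point of $\Sigma_{k,d}(m)$ when $k$ is below the generic rank of forms in $m+1$ variables. The locus is singular and not contained in $\sigma_{k-1}$ when $k$ equals that rank, and it lies in $\sigma_{k-1}$ for larger $k$. For $m=1$ their smoothness statement holds at every point outside $\sigma_{k-1}$. They showed by the example $x^2y^2+z^4$ that this can fail for $m\ge2$.

Our results depend on the parity of $d$. Set
\[
\kappa(d)=\begin{cases} d/2&\text{if $d$ is even},\\ d&\text{if $d$ is odd}.\end{cases}
\]

\begin{theorem}\label{main}
Let $n\ge2$, $d\ge3$, $k\ge2$, and assume $\sigma_k(v_d(\PP^n))\ne\PP^N$. Then $\Sing(\sigma_k)=\sigma_{k-1}$ if and only if one of the following holds.
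\begin{enumerate}
\item[(i)] $k\le\kappa(d)$, and either $n\le3$ or $k\le5$.
\item[(ii)] $(k,d,n)$ belongs to $\mathcal S=\{(4,3,3),\,(3,4,2),\,(4,4,2),\,(5,4,2),\,(9,4,3),\,(6,5,2)\}$.
\end{enumerate}
\end{theorem}

The second theorem says exactly when ``general point'' can be replaced by ``every point'' in the trichotomy.

\begin{theorem}\label{sub}
Let $d\ge3$ and $1\le m<\min\{k-1,n\}$, and assume $\Sigma_{k,d}(m)\not\subset\sigma_{k-1}$. Then $\sigma_k(v_d(\PP^n))$ is smooth at every point of $\Sigma_{k,d}(m)\setminus\sigma_{k-1}$ if and only if one of the following holds.
\begin{enumerate}
\item[(i)] $m\le3$ and $k\le\kappa(d)$.
\item[(ii)] $(k,d,m,n)=(3,4,1,2)$ or $(4,3,2,3)$.
\end{enumerate}
\end{theorem}

Smoothness in case (i) of both theorems comes from a pointwise statement. For even $d$ and $k>d/2$, consider the union of joins
\[
\cJ_{k,d}=\bigcup_{\PP^1\subset\PP^n}J\big(\langle v_d(\PP^1)\rangle,\ \sigma_{k-d/2-1}\big),
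\]
where $\sigma_0=\emptyset$. In all other cases put $\cJ_{k,d}=\emptyset$. Joins of this kind are the partial subsecant loci of \cite[\S6]{FH}.

\begin{theorem}\label{small}
Let $n\ge2$, $d\ge3$, $2\le k\le d$, and $f\in\sigma_k\setminus\sigma_{k-1}$. Assume that $k\le5$ or that $f$ can be written in at most four variables.
\begin{enumerate}
\item[(i)] If $f\notin\cJ_{k,d}$, then $\sigma_k$ is smooth at $f$.
\item[(ii)] If $f\in\cJ_{k,d}$ and $(d,n)\ne(4,2)$, then $\sigma_k$ is singular at $f$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $n\ge3$. Then $\Sing(\sigma_4)=\sigma_3\cup\cJ_{4,d}$ for $d\ge4$, and $\Sing(\sigma_5)=\sigma_4\cup\cJ_{5,d}$ for $d\ge5$. Thus $\sigma_5$ has only trivial singularities for $d=5,7$, but not for $d=6,8$.
\end{example}

\begin{remark}
(a) The triples $(3,4,2)$ and $(4,3,3)$ of $\mathcal S$ are due to \cite{Han} and \cite[Example 6]{FH}. Smoothness in case (ii) of Theorem~\ref{sub} is part of \cite[Theorems 1 and 2]{FH}.

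(b) As in \cite{FH}, we detect singular points by moving tangent spaces along an entry locus. For large $k$, the difficulty is to know that the point so found lies outside $\sigma_{k-1}$, since usable equations of $\sigma_{k-1}$ are usually not available. Lemma~\ref{key} achieves this by a minimal choice, and reduces the problem to interpolation.
\end{remark}

In \S\ref{s2} we construct non-trivial singular points for $k>\kappa(d)$. In \S\ref{s3} we treat $k\le d$ and prove Theorem~\ref{small}. In \S\ref{s4} we settle the remaining triples by flattenings. Theorems~\ref{main} and~\ref{sub} are deduced in \S\ref{s5}, and \S\ref{s6} records what is left open.

\section{Some geometric properties of tangent spaces to secant varieties}\label{s2}

\subsection{Notation and known results}

Write $\PP^n=\PP V$ and $N_{n,d}=\binom{n+d}{d}$. We identify $S^dV$ with $H^0(\cO(d))^*$, so that $\ell^d$ is evaluation at $\ell$. Let $\hs_k\subset S^dV$ be the affine cone over $\sigma_k$, and let $c_k$ be its codimension.

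For a subscheme $Y$, put $h_d(Y)=h^0(\cI_Y(d))$, and let $2Y$ be the scheme defined by $\cI_Y^2$. The symbol $Z_j$ denotes a general set of $j$ points of $\PP^n$. The annihilator of $\ell^{d-1}V$ consists of the forms singular at $[\ell]$, so Terracini's lemma gives $c_k=h_d(2Z_k)$.

The Alexander--Hirschowitz theorem \cite{AH} states that, for $d\ne2$,
\begin{equation}\label{AH}
h_d(2Z_k)=\max\{0,\ N_{n,d}-k(n+1)\},
\end{equation}
except for $(k,d,n)=(5,4,2),(9,4,3),(14,4,4),(7,3,4)$. In these four cases $h_d(2Z_k)=1$ and $k(n+1)-N_{n,d}\in\{0,1\}$.

For a hyperplane $H$, let $\Res Y$ be defined by $\cI_Y:\cI_H$, and let $h^H_d$ be the analogue of $h_d$ on $H$. Then
\begin{equation}\label{horace}
h_d(Y)\le h_d^H(Y\cap H)+h_{d-1}(\Res Y).
\end{equation}
We also need the differential Horace lemma.

\begin{lemma}[{\cite[Lemma 2.3]{AH2}}]\label{diff}
Let $Y\subset\PP^n$ be a finite scheme and $E$ a general set of $\epsilon$ points of $H$. If $h^H_d((Y\cap H)\cup E)=0$ and $h_{d-1}(\Res Y\cup(2E\cap H))=0$, then $h_d(Y\cup2Z_\epsilon)=0$.
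\end{lemma}

We apply it also to schemes containing a curve $C$ or its double $2C$. To do so, replace $C$ by a large finite subset of $C$, which changes none of the linear systems involved. We often use the following fact: if the restriction of a linear system to an irreducible variety has rank $r$, then $a$ general points of that variety impose $\min\{a,r\}$ conditions on the system.

For a subspace $W\subset V$, let $\hs_k(W)\subset S^dW$ be the cone over $\sigma_k(v_d(\PP W))$.

\begin{lemma}\label{retract}
We have $\hs_k(W)=\hs_k\cap S^dW$. A non-trivial singular point of $\hs_k(W)$ is a non-trivial singular point of $\hs_k$.
\end{lemma}

\begin{proof}
A projection $V\to W$ maps $\hs_k$ into $\hs_k(W)$ and fixes $S^dW$. This gives the equality, for all $k$. Hence $\hs_k(W)$ is the fixed locus in $\hs_k$ of the group $\CC^*$ scaling a complement of $W$. The fixed locus of $\CC^*$ in a smooth variety is smooth.
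\end{proof}

\subsection{A point of border rank $k$ with a large tangent space}\label{s22}

Put $s=\kappa(d)+1$, and let $C\subset\PP^n$ be
\begin{center}
a line if $d$ is even,\qquad a smooth conic if $d\ge5$ is odd,\qquad a plane if $d=3$.
\end{center}
All choices of $C$ are projectively equivalent. Let $\Lambda\subset S^dV$ be the span of the powers $x^d$ with $[x]\in C$, and let $\hs_a(C)\subset\Lambda$ be the cone over $\sigma_a(v_d(C))$.

In each case $\hs_{s-1}(C)$ is a hypersurface in $\Lambda$. Indeed, $v_d(C)$ is a rational normal curve of degree $2s-2$ if $d\ge4$, and for $d=3$ we get the Aronhold hypersurface. The equation of the hypersurface is not invariant under translation by all the $x^d$, since these span $\Lambda$. Therefore (cf.\ \cite[\S2.2]{FH}):
\begin{equation}\label{entry}
\text{for general $g\in\Lambda$ and general $[x]\in C$, there is $t\ne0$ with $g-tx^d\in\hs_{s-1}(C)$.}
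\end{equation}
In particular $\hs_s(C)=\Lambda$. We also note that
\begin{equation}\label{tang}
f-\ell^d\in\hs_{k-1}\quad\Longrightarrow\quad \ell^{d-1}V\subset T_f\hs_k,
\end{equation}
because $f-\ell^d+(\ell+tv)^d$ lies in $\hs_k$ for all $t$ and $v$.

For $0\le a<s$ let $G_a=C\cup2S_a$, where $S_a$ is a general set of $a$ points of $C$. Let $G_s=2C$. We consider the inequalities
\begin{equation}
h_d(G_a\cup2Z_{k-a})<c_k.\tag{$*_a$}
\end{equation}

\begin{lemma}\label{key}
Let $k\ge s$ and $\sigma_k\ne\PP^N$. If $(*_{s-1})$ and $(*_s)$ hold, then $\sigma_k$ has a non-trivial singular point.
\end{lemma}

\begin{proof}
Specializing general points to $C$ shows that $(*_{s-1})$ implies $(*_a)$ for all $a<s$.

Let $J(a,j)$ be the closure of $\hs_a(C)+\hs_j$, where $\hs_0(C)=\hs_0=\{0\}$. Choose $j\ge0$ minimal with $J(s,j)\not\subset\hs_{k-1}$. Then $J(s,j)\subset\hs_k$. This follows from minimality if $j>0$, and from $s\le k$ if $j=0$. Next choose $a\le s$ minimal with $J(a,j)\not\subset\hs_{k-1}$. Clearly $a+j\ge k$. Take
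\[
f=x_1^d+\dots+x_a^d+\ell_1^d+\dots+\ell_j^d,
\]
with the $x_i$ general in the cone over $C$ and the $\ell_i$ general in $V$. Then $f\in\hs_k\setminus\hs_{k-1}$.

By the two minimal choices, deleting any one summand of $f$ gives a point of $\hs_{k-1}$. By \eqref{tang}, the space $T_f\hs_k$ contains every $x_i^{d-1}V$ and every $\ell_i^{d-1}V$. It contains $\Lambda$ as well, since $f+\Lambda\subset J(s,j)\subset\hs_k$. If $a=s$, then \eqref{entry} gives $f-tx^d\in J(s-1,j)\subset\hs_{k-1}$ for general $[x]\in C$, so it also contains $x^{d-1}V$.

Thus every form annihilating $T_f\hs_k$ vanishes on $G_a\cup2Z_j$. Since $j\ge k-a$, inequality $(*_a)$ shows that $T_f\hs_k$ has codimension less than $c_k$.
\end{proof}

\subsection{Restriction of a linear system to lines and conics}

\begin{lemma}\label{restr}
Let $m\ge2$, $b\ge1$ and $\eta\in\{0,1\}$. Let $\cL$ be a space of forms of a fixed degree on $\PP^m$ with $\dim\cL\ge N_{m,b}+\eta$. Then the restriction of $\cL$ to a general line has rank at least $b+1+\eta$, and its restriction to a general conic has rank at least $2b+1+\eta$.
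\end{lemma}

\begin{proof}
The rank is lower semicontinuous in $\cL$ and in the curve. So we may replace $\cL$ by a Borel-fixed point in the closure of its orbit in the Grassmannian. In affine coordinates $z_1,\dots,z_m$, the space $\cL$ is then spanned by monomials. The set of these monomials is closed under taking divisors, and under replacing a factor $z_i$ by $z_{i'}$ with $i'<i$.

Some monomial in $\cL$ has degree at least $b+\eta$. Hence $1,z_1,\dots,z_1^{b+\eta}\in\cL$, which proves the claim for lines.

Now specialize the conic to $z_2^2=z_3=\dots=z_m=0$. The rank becomes the number of monomials of the form $z_1^i$ or $z_1^iz_2$ in $\cL$. Let $r$ be the largest degree of a monomial in $\cL$ that is not a power of $z_1$, with $r=0$ if there is none. Then $\cL$ contains $z_1^i$ and $z_1^{i-1}z_2$ for $1\le i\le r$, and all its monomials of degree greater than $r$ are powers of $z_1$. So the rank is at least
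\[
2r+1+\max\{0,\ \dim\cL-N_{m,r}\}.
\]
This suffices if $r>b$. If $r\le b$, use $N_{m,b}-N_{m,r}\ge2(b-r)$.
\end{proof}

\subsection{Estimate for the span of the tangent spaces}

Put $\mathcal S'=\{(8,4,3),(14,4,4),(9,6,2)\}$.

\begin{proposition}\label{est}
Let $n\ge2$, $d\ge3$, $k\ge s$ and $\sigma_k\ne\PP^N$. If $(k,d,n)\notin\mathcal S\cup\mathcal S'$, then $(*_{s-1})$ and $(*_s)$ hold.
\end{proposition}

Removing a double point raises $h_d$ by at most $n+1$. So if $(*_a)$ holds for some $k$ with $k(n+1)<N_{n,d}$, then by \eqref{AH} it holds for all smaller $k\ge a$. We therefore consider the largest relevant value of $k$, and treat $d\ge5$, $d=4$ and $d=3$ in turn. The specializations are modelled on those in the proof of \eqref{AH}, as presented in \cite{BO}.

\begin{proof}[Proof for $d\ge5$]
Let $e=\deg C$ and $b=\lfloor(d-1)/2\rfloor\ge2$, so that $s=eb+2$. Write $a=s-1+\eta$ with $\eta\in\{0,1\}$.

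\emph{Step 1: $n=2$.} Here $c_k=N_{2,d}-3k\ge1$, and
\[
N_{2,d-e}=N_{2,d}-(2s-1),\qquad N_{2,d-2e}=N_{2,d}-(4s-2-e^2).
\]
For $a=s$, divide by the square of the equation of $C$. Unless $(k,d)=(9,6)$, formula \eqref{AH} gives
\[
h_d(G_s\cup2Z_{k-s})=h_{d-2e}(2Z_{k-s})=\max\{0,\ c_k-(s-2-e^2)\}.
\]
This is less than $c_k$ when $d\ge6$. For $a=s-1$, division by the equation of $C$ gives
\[
h_d(G_{s-1}\cup2Z_{k-s+1})=\max\{h_{d-e}(2Z_{k-s+1})-(s-1),\ h_{d-2e}(2Z_{k-s+1})\}.
\]
The first entry is $c_k-1$. The second is $\max\{0,c_k-(s+1-e^2)\}<c_k$, except for $(k,d)=(8,6)$, where it is $1<c_8=4$.

So in the plane $(*_{s-1})$ always holds, and $(*_s)$ holds unless $(k,d)=(6,5)$ or $(9,6)$.

\emph{Step 2: from $n-1$ to $n\ge3$.} In this step we exclude $(d,n,a)=(5,3,s)$ and $(6,3,s)$. Write
\[
N_{n,d}-1=k(n+1)+\rho\quad(0\le\rho\le n),\qquad N_{n-1,d}-1=un+\epsilon\quad(0\le\epsilon\le n-1),
\]
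and put $j=k-u-\epsilon$. Then
\begin{equation}\label{count}
N_{n,d-1}=j(n+1)+\epsilon n+\rho+u.
\end{equation}
We need two numerical facts:
\begin{equation}\label{num}
u\ge N_{n-1,b}+\eta,\qquad j(n+1)+\rho\ge N_{n,d-2}+2.
\end{equation}
For the first, note that
\[
\frac{N_{m,2b+1}}{(m+1)N_{m,b}}=\frac1{m+1}\prod_{i=1}^m\frac{2b+1+i}{b+i}
\]
is nondecreasing in $m$ and in $b$, and equals $7/6$ for $m=b=2$. Hence $N_{n-1,d}/n\ge\frac76N_{n-1,b}\ge N_{n-1,b}+1$, with equality throughout only for $(d,n)=(5,3)$. Since $u=\lceil N_{n-1,d}/n\rceil-1$, the first fact follows. For the second, \eqref{count} gives
\begin{align*}
j(n+1)+\rho-N_{n,d-2}&=N_{n-1,d-1}-u-\epsilon n>N_{n-1,d-1}\frac{(n-1)(d-1)}{nd}-n(n-1)\\
&\ge\frac{(n-1)(n+1)(n+2)(n+3)}{30}-n(n-1)\ge n-1.
\end{align*}
It follows from \eqref{num} that $u\ge a$, $u>\epsilon$ and $j\ge0$.

Take $C$ general in a hyperplane $H$. Take general sets $Z',E\subset H$ of $u-a$ and $\epsilon$ points, and a general set $R\subset\PP^n$ of $\rho$ points. We apply Lemma~\ref{diff} to
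\[
Y=G_a\cup2Z'\cup2Z_j\cup R.
\]
Inequality $(*_a)$ for the $u$-th secant variety of $v_d(H)$ says that $h^H_d(Y\cap H)\le\epsilon$. This gives the first hypothesis of the lemma.

For the second, let $\cL$ be the space of forms of degree $d-1$ vanishing on $2Z_j\cup(2E\cap H)\cup R$. As $\epsilon\le n$, the set $Z_j\cup E$ is general in $\PP^n$. Also $(j+\epsilon)(n+1)<N_{n,d-1}$, because $u>\epsilon$. So its double points impose independent conditions, and $\dim\cL=u$ by \eqref{count}.

By \eqref{AH} and \eqref{num} we have $h_{d-2}(2Z_j)\le\rho$. This holds in the exceptional cases of \eqref{AH} too, since there \eqref{num} forces $\rho\ge1$. Thus $h_{d-2}(2Z_j\cup R)=0$, and $\cL$ restricts injectively to $H$. By Lemma~\ref{restr} and \eqref{num}, its restriction to $C$ has rank at least $eb+1+\eta=a$. The scheme $\Res G_a$ contains $a$ general points of $C$, so it imposes at least $a$ conditions on $\cL$. The $u-a$ points of $Z'$ kill what remains. This is the second hypothesis.

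Lemma~\ref{diff} and semicontinuity now give $h_d(G_a\cup2Z_{k-a})\le\rho=c_k-1$.

\emph{Step 3: the two excluded cases.} Here $n=3$, $a=s$ and $c_k=4$. Again take $C$ general in a plane $H$.

Let $d=5$ and $k=13$. Put one of the seven points on $H$. No plane quintic is singular along $C$ and at this point. The quartics singular at the other six points form a space of dimension $11=N_{2,3}+1$. It restricts injectively to $H$, since $h_3(2Z_6)=0$. By Lemma~\ref{restr} the conic imposes at least $8$ conditions on it. So \eqref{horace} gives $h_5(2C\cup2Z_7)\le3$.

Let $d=6$ and $k=20$. Apply Lemma~\ref{diff} with $\epsilon=1$ to $Y=2C\cup2Z'\cup2Z_{10}\cup R$. Here $Z'$ consists of five general points of $H$, and $R$ of three general points of $\PP^3$. We have $h^H_6(Y\cap H)=1$. The quintics vanishing on $2Z_{10}\cup(2E\cap H)$ form a space of dimension $13$. It restricts injectively to $H$, since $h_4(2Z_{10})=0$. The line imposes at least $5$ conditions on it by Lemma~\ref{restr}, and $Z'$ and $R$ kill what remains. Hence $h_6(2C\cup2Z_{16})\le3$.
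\end{proof}

\begin{proof}[Proof for $d=4$]
Here $n\ge3$ and $s=3$. Let $k=7$ if $n=3$. Otherwise let $k$ be maximal with $k(n+1)<N_{n,4}$. In all cases $k-1\ge\binom{n+1}2$.

Suppose that $(*_2)$ fails. Then every quartic singular at $k$ general points contains the line through the first two, and by symmetry the line through any two of them. Its quadratic term at the first point vanishes in $k-1$ general directions, so it is zero. Thus, for the system of quartics singular at the other $k-1$ points, the second derivatives at a general point are linear combinations of the derivatives of order at most one. Differentiating these relations gives the same for all higher derivatives. Then no nonzero member is singular at a general point, which contradicts $c_k>0$.

For $(*_3)$, take a hyperplane $H$ transversal to the line $C$. Put $u-1$ of the $k-3$ points on $H$, and keep the other $j=k-2-u$ points general. Assume that $0\le j\le n(n+1)/6$ and $(n,j)\ne(6,7)$.

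Then $2C\cup2Z_j$ imposes $3n+1+j(n+1)$ conditions on cubics. To see this, write $C=\PP L$ and $V=L\oplus M$, and move $Z_j$ into $\PP M$. The span of $2C$ is $V\cdot S^2L$, of dimension $3n+1$. The span of $2Z_j$ lies in the complementary space $S^3M\oplus(L\otimes S^2M)$. It has dimension $j(n-1)+2j$, by \eqref{AH} for cubics on $\PP^{n-2}$ and because $j\le\dim S^2M$.

The trace on $H$ consists of $u$ general double points, one of them at $C\cap H$. Let $\tau$ be the dimension of the space of quartics on $H$ singular at these points. By \eqref{horace},
\begin{equation}\label{quartic}
h_4(2C\cup2Z_{k-3})\le\tau+\max\big\{h_2(2C\cup2Z_j),\ c_k+(un-N_{n-1,4})-(n-2)\big\}.
\end{equation}
The last entry is $N_{n,3}-(3n+1)-j(n+1)-(u-1)$. Also $h_2(2C\cup2Z_j)$ equals $\binom{n-j}2$ if $j\le n-2$, and is zero otherwise. For $n\le8$ we choose $u$ as follows.
\[
\begin{array}{c|cccccc}
n&3&4&5&6&7&8\\\hline
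k&7&13&20&29&41&54\\
u&4&8&13&21&30&41\\
j&1&3&5&6&9&11\\
\tau&3&3&5&0&0&2\\\hline
\text{right side of \eqref{quartic}}&6&3&5&3&0&3\\
c_k&7&5&6&7&2&9
\end{array}
\]
For $n\ge9$ take $u=\lceil N_{n-1,4}/n\rceil$, so that $\tau=0$. Since $N_{n-1,4}/n=\frac14\binom{n+3}3$, we have $un-N_{n-1,4}\le3n/4<n-2$. Moreover
\[
n-1\le\tfrac18(n+2)(n+3)-4<j<\tfrac18(n+2)(n+3)-2\le\tfrac16n(n+1).
\]
So the right side of \eqref{quartic} is less than $c_k$.
\end{proof}

\begin{proof}[Proof for $d=3$]
Here $n\ge4$ and $s=4$. Put $\nu=n(n-1)/6$, $u=\lceil\nu\rceil-1$ and $\theta=\nu-u\in\{1,\frac13\}$. The largest $k$ with $k(n+1)<N_{n,3}$ is $k=u+n+1$, and then $c_k=(n+1)\theta$. We must treat this $k$, and also $(k,n)=(7,4)$.

If $(*_3)$ fails, then every cubic singular at $k$ general points contains the plane through any three of them. Taking $n+1$ of the points as coordinate points, we see that the cubic is zero. This contradicts $c_k>0$.

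For $(*_4)$, choose coordinates $x=(x_0,x_1,x_2)$ and $y=(y_1,\dots,y_{n-2})$ with $C=\{y=0\}$, and put $M=\{x=0\}$. A cubic singular along $C$ has the form
\[
\phi=x\cdot\mathbf q(y)+\psi(y),
\]
where $\mathbf q$ is a triple of quadrics and $\psi$ is a cubic. If $\phi$ is singular at $(x,y)$, then $\mathbf q(y)=0$.

Let $n=4$. The cubics singular along $C$ and at the two coordinate points of $M$ are the products $l(x)y_1y_2$ with $l$ linear. They form a space of dimension $3<c_6=5$. No nonzero one is singular at a further general point, which settles $k=7$.

Let $n=5$, so $k=9$ and $c_k=2$. Use the three coordinate points of $M$ and two general points. Then $\phi=l(x)q(y)+\gamma y_1y_2y_3$, where $q$ is the conic through the projections of the five points. Singularity at the two general points forces $\gamma=0$ and imposes two conditions on $l$. This leaves a space of dimension $1$.

Let $n\ge6$ and $t=n-3\ge3$, so that $k-4=u+t$. Use $u$ general points of $M$ and the points $(\xi_\alpha,e_\alpha)$ for $1\le\alpha\le t$. Here the $\xi_\alpha\in\CC^3$ are general and the $e_\alpha$ are coordinate vectors. By \eqref{AH} on $M$, the cubic $\psi$ lies in a space of dimension $(n-2)\theta=c_k-3\theta$. It remains to show that the cubics with $\psi=0$ form a space of dimension less than $3\theta$.

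Put $P_\alpha=\xi_\alpha^\perp\subset\CC^3$. The cubic $x\cdot\mathbf q$ is singular at all the $(\xi_\alpha,e_\alpha)$ exactly when $\mathbf q$ lies in
\[
\cR=\bigoplus_{\alpha<\beta\le t}(P_\alpha\cap P_\beta)\,y_\alpha y_\beta\ \oplus\ \bigoplus_{\alpha\le t}P_\alpha\,y_\alpha y_{t+1}\ \oplus\ \CC^3y_{t+1}^2 .
\]
We have $\dim\cR=\binom t2+2t+3=3\nu-t$. Let $\cR_i\subset\cR$ be the subspace vanishing at $i$ general points $p_1,\dots,p_i$ of $M$. Let $F(p_1,\dots,p_i;y)\subset\CC^3$ be the space of its values at a general point $y$. The dimension $r_i$ of this space equals $\dim\cR_i-\dim\cR_{i+1}$, and it is nonincreasing in $i$.

We claim that $r_i=r_{i+1}=\delta$ is impossible for $\delta\in\{1,2\}$. The argument is of the stationarity type used in \cite{Ad,BC}. Such an equality gives
\[
F(p_1,\dots,p_i;y)=F(p_1,\dots,p_{i+1};y)=F(p_2,\dots,p_{i+1};y),
\]
so this space does not depend on the chosen points $p_1,\dots,p_i$. Since $\cR$ is stable under scaling the coordinates $y_\alpha$, it does not depend on $y$ either. Call it $F$, and let $\cR_F\subset\cR$ consist of the triples with values in $F$.

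Then $\cR_i\subset\cR_F$, and each of the first $i+2$ points imposes exactly $\delta$ conditions on $\cR_F$. Hence
\[
\dim\cR_F\ge\delta(i+2),\qquad \dim\cR-3i\le\dim\cR_i=\dim\cR_F-\delta i.
\]
Eliminating $i$, we get $\dim\cR\le\frac3\delta\dim\cR_F-2(3-\delta)$. The planes $P_\alpha$ are general. If $\delta=1$, the decomposition of $\cR$ gives $\dim\cR_F\le1+2+1$, so $\dim\cR\le8$. If $\delta=2$, it gives $\dim\cR_F\le(t-1)+(t+1)+2$, so $\dim\cR\le3t+1$. Both conclusions are false for $t\ge3$, which proves the claim.

If $\cR_u\ne0$, the claim gives $r_{u-1}\ge2$ and $r_i=3$ for $i\le u-2$. Therefore
\[
\dim\cR_u\le\max\{0,\ \dim\cR-3u+1\}=\max\{0,\ 3\theta-t+1\}<3\theta.\qedhere
\]
\end{proof}

\section{Case of $k\le d$}\label{s3}

\subsection{The secant bundle}

As in \cite{CLPS,BK}, we compare $\sigma_k$ with the Hilbert scheme. We use two known facts.
\begin{enumerate}
\item[(F1)] A finite scheme $Y\subset\PP^n$ of degree at most $2d+1$ with $h^1(\cI_Y(d))>0$ meets some line in degree at least $d+2$ \cite[Lemma 34]{BGI}.
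\item[(F2)] A finite Gorenstein subscheme of $\PP^n$ whose local embedding dimensions are at most $3$ is smoothable, and it is a smooth point of the Hilbert scheme (see \cite{BE} and \cite[\S2]{CN}). This covers all Gorenstein schemes of degree at most $5$.
\end{enumerate}

Let $B$ be the vector bundle over the smoothable component of $\mathrm{Hilb}_k(\PP^n)$ whose fiber over $Z$ is $H^0(\cO_Z(d))^*$. Restriction of forms defines a morphism $p:B\to\hs_k$. If $k\le d+1$, every $Z$ imposes independent conditions in degree $d$, so $p$ is proper and surjective.

We work in an affine chart containing the finite schemes under discussion, with coordinate ring $P$. A point $(Z,\lambda)$ of $B$ is then an ideal $I_Z\subset P$ together with a functional $\lambda\in P^*$ vanishing on it. The map $p$ restricts $\lambda$ to $P_{\le d}$. Call $\lambda$ \emph{nondegenerate} if $I_Z$ is the largest ideal on which it vanishes. A tangent vector to $B$ at $(Z,\lambda)$ is given by a pair
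\begin{equation}\label{tv}
(\varphi,\mu)\in\Hom_P(I_Z,P/I_Z)\times P^*\quad\text{with}\quad\mu|_{I_Z}=-\lambda\circ\varphi,
\end{equation}
and $dp$ sends it to the restriction of $\mu$ to $P_{\le d}$.

\begin{lemma}\label{nested}
Let $Z\subset\PP^3$ be a finite Gorenstein scheme and $L$ a line. Then $Z$ is a flat limit of reduced schemes having at least $\deg(Z\cap L)$ points on $L$.
\end{lemma}

\begin{proof}
Work near a point of $Z\cap L$, and let $z$ be a local coordinate on $L$ there. By \cite{BE}, the ideal of $Z$ is generated by the submaximal Pfaffians of a skew-symmetric matrix $A$ of odd size. Every skew-symmetric deformation of $A$ induces a flat deformation of $Z$, since the Pfaffian resolution deforms with it.

The local ring of $L$ is a discrete valuation ring. So, after a change of basis, $A|_L$ is the direct sum of blocks $\left(\begin{smallmatrix}0&z^{b_i}\\-z^{b_i}&0\end{smallmatrix}\right)$ and one zero block of size one. Then $Z\cap L$ is defined by $\prod z^{b_i}$. Add $t$ times a constant matrix to $A$, so as to replace each $z^{b_i}$ by $z^{b_i}-t\gamma_i$ with $\gamma_i$ general. For small $t\ne0$, the deformed scheme has $\sum b_i$ distinct support points on $L$.

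Do this at every point of $Z\cap L$. Each connected component of the resulting scheme is Gorenstein, hence smoothable. After a base change and a family of translations, its smoothing keeps one point fixed at its support. This proves the lemma.
\end{proof}

\begin{lemma}\label{fiber}
Let $f\in\hs_k\setminus\hs_{k-1}$ and $(Z,\lambda)\in p^{-1}(f)$. Assume the hypotheses of Theorem~\ref{small}, or that $(k,d,n)=(6,5,2)$. Then $\lambda$ is nondegenerate and $B$ is smooth at $(Z,\lambda)$. If $f\notin\cJ_{k,d}$, then $2\deg(Z\cap L)\le d+1$ for every line $L$.
\end{lemma}

\begin{proof}
The largest ideal on which $\lambda$ vanishes defines a Gorenstein scheme $Z'\subset Z$. We check that (F2) applies to $Z'$. This is clear if $k\le5$ or $n=2$. Otherwise $k\le d$ and $f\in S^dW$ with $\dim W\le4$. If $y$ is a linear equation of $\PP W$, then $\lambda(yP_{\le d-1})=0$. As $P_{\le d-1}$ maps onto $P/I_Z$, we get $\lambda(yP)=0$. Hence $Z'\subset\PP W$, and (F2) applies.

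So $Z'$ is smoothable and $f\in\hs_{\deg Z'}$. This forces $Z'=Z$, and (F2) gives the smoothness of $B$.

Suppose that $\deg(Z\cap L)\ge b$, where $b=\lceil(d+2)/2\rceil\ge3$. Then $Z$ spans at most a $\PP^3$, also in the case $k\le5$. By Lemma~\ref{nested}, the form $f$ is a limit of forms $g+\ell_1^d+\dots+\ell_{k-b}^d$ with $g$ in the span of $v_d(L)$. (For $n=2$, apply the lemma in $\PP^3\supset\PP^2$ and project back.) If $d$ is even, this means $f\in\cJ_{k,d}$. If $d$ is odd, the binary form $g$ has border rank at most $(d+1)/2=b-1$, so $f\in\hs_{k-1}$. Both are excluded.
\end{proof}

\subsection{Proof of Theorem~\ref{small}}

\begin{proof}[Proof of (i)]
We show that $p^{-1}(f)$ is a single point and that $dp$ is injective there.

Suppose that $(Z,\lambda)$ and $(Z',\lambda')$ are distinct points of $p^{-1}(f)$. By nondegeneracy, $\mu=\lambda-\lambda'$ is nonzero. It vanishes on $P_{\le d}$ and on the ideal $I=I_Z\cap I_{Z'}$.

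Suppose instead that $(\varphi,\mu)$ is a nonzero vector in the kernel of $dp$ at $(Z,\lambda)$, and put $Z'=Z$. Then $\mu\ne0$, since $\lambda$ does not vanish on a nonzero ideal of $P/I_Z$. Again $\mu$ vanishes on $P_{\le d}$ and on an ideal, namely $I=\ker\varphi$.

In both cases $I$ contains $I_ZI_{Z'}$, and it defines a scheme $Y$ of degree at most $2k\le2d$ with $h^1(\cI_Y(d))>0$. By (F1) there is a line $L$ with
\[
d+2\le\deg(Y\cap L)\le\deg(Z\cap L)+\deg(Z'\cap L).
\]
This contradicts Lemma~\ref{fiber}.

Since $p$ is proper and surjective, it is an isomorphism over a neighborhood of $f$ in $\hs_k$. By Lemma~\ref{fiber}, $\hs_k$ is smooth at $f$.
\end{proof}

\begin{proof}[Proof of (ii)]
Now $d$ is even and $s=d/2+1\le k$. Consider the map $V^k\to\hs_k$, $(\ell_i)\mapsto\sum\ell_i^d$, on the open set where the $[\ell_i]$ are $k$ distinct points. It fails to be an immersion exactly when $s$ of these points are collinear. One direction follows from (F1), and the other from $2s>d+1$. Hence $\dim\hs_k=k(n+1)$, and the critical locus has codimension $(s-2)(n-1)\ge2$.

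Over the smooth locus of $\hs_k$, the critical locus is cut out by a Jacobian determinant. So it is empty there. Each join in the definition of $\cJ_{k,d}$ has a dense set of critical values, and therefore lies in $\Sing(\sigma_k)$.
\end{proof}

\subsection{Forms in five variables}

The next singular point comes from the Gorenstein scheme with Hilbert function $(1,4,1)$, as in \cite{CN,CLPS}. We give a direct argument that is valid for all $d\ge k$.

\begin{proposition}\label{five}
If $n\ge4$ and $6\le k\le d$, then $\sigma_k$ has a non-trivial singular point.
\end{proposition}

\begin{proof}
By Lemma~\ref{retract} we may take $V=\CC z\oplus U$ with $\dim U=4$. Choose $w_1,\dots,w_5$ spanning $U$ with $\sum w_i=0$. The quadric $q=\sum w_i^2$ is nondegenerate, and it does not divide the Clebsch cubic $\sum w_i^3$. The curve
\[
\binom d2^{-1}t^{-2}\Big(\sum_{i=1}^5(z+tw_i)^d-5z^d\Big)=z^{d-2}q+t\,\frac{d-2}3\,z^{d-3}\sum_{i=1}^5w_i^3+\cdots
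\]
lies in $\hs_6$ and passes through $g=z^{d-2}q$.

The space $T_g\hs_6$ contains the tangent vector of this curve. It also contains the tangent space $z^{d-2}U\cdot V+z^{d-3}qV$ to the orbit of $g$, and it is stable under the orthogonal group of $q$. That group acts irreducibly on $S^3U/qU$. Hence $T_g\hs_6$ contains $z^{d-3}U\cdot S^2V$, which has dimension $34$.

Let $f=g+\ell_1^d+\dots+\ell_{k-6}^d$ with the $\ell_i$ general. The middle catalecticant of $g$ has rank $6$ and has at least $d$ rows and columns. So that of $f$ has rank $k$, and $f\notin\hs_{k-1}$.

The quadruple point at $[z]$ and the double points at the $[\ell_i]$ impose independent conditions in degree $d$. Indeed, for each of these points there is a form of degree at most $k-5\le d-3$ that is nonzero there and singular at all the other $[\ell_i]$. It is a product of squares of hyperplanes through pairs of points. Since $T_f\hs_k\supset T_g\hs_6+\sum\ell_i^{d-1}V$, we get $\dim T_f\hs_k\ge34+5(k-6)>5k$.
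\end{proof}

\section{Case of the sporadic triples}\label{s4}

\subsection{Symmetric flattening}

For even $d$, consider the symmetric form $(g,h)\mapsto f(gh)$ on $H^0(\cO(d/2))$, with kernel $K_f$. Its $(r+1)$-minors define a scheme $D_r\supset\hs_r$. The conormal space of $D_r$ is $K_f\cdot K_f$ at a point of rank $r$, and is zero at a point of smaller rank. Every component of $D_r$ has codimension at most $\binom{w+1}2$, where $w=N_{n,d/2}-r$.

\begin{proposition}\label{cat}
We have $\Sing(\sigma_k)=\sigma_{k-1}$ for $(k,d,n)=(4,4,2),(5,4,2),(9,4,3)$. For the three triples in $\mathcal S'$ there is a non-trivial singular point.
\end{proposition}

\begin{proof}
For ternary quartics, $\hs_r=D_r$ as sets for $r=3,4,5$ (see \cite[Theorem 3.2.1]{LO}). Let $k=4$ or $5$ and $f\in\hs_k\setminus\hs_{k-1}$. Then $\dim K_f=2$ or $1$, so $\dim(K_f\cdot K_f)=3$ or $1$. This equals $c_k$, so $f$ is a smooth point.

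Let $(k,d,n)=(9,4,3),(14,4,4)$ or $(9,6,2)$. Then $\hs_k$ is a hypersurface, and $D_k$ is defined by the determinant. The scheme $D_k$ is irreducible, being the image of a vector bundle over $\PP H^0(\cO(d/2))$. It is smooth at the points of rank $k$. Hence $\hs_k=D_k$, and $\Sing(\hs_k)=D_{k-1}$ has codimension at most $3$. For $(14,4,4)$ and $(9,6,2)$ we have $c_{k-1}=5$ and $4$, so there are non-trivial singular points.

Now let $(d,n)=(4,3)$. Each component of $D_8$ has dimension at least $32$, and each $f\in D_8$ is annihilated by a pencil of quadrics. The pencils without a common factor form an irreducible family of dimension $16$, and each annihilates a space of quartics of dimension $16$. The other pencils form a family of dimension $7$, and each annihilates a space of dimension $19$.

So $D_8$ is irreducible of dimension $32$, and it equals $\hs_8$ as a set. This proves $\Sing(\hs_9)=\hs_8$.

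Having the expected codimension, $D_8$ is Cohen--Macaulay \cite{Ku}. It is smooth at the points of rank $8$, hence reduced. Thus $\Sing(\hs_8)=D_7$. This locus has codimension at most $6$, while $c_7=7$.
\end{proof}

\subsection{Young flattening}

Let $(d,n)=(5,2)$ and $\mathcal E=T_{\PP^2}(1)$, so that $\det\mathcal E=\cO(5)$ and $h^0(\mathcal E)=15$. As in \cite{LO}, a quintic $f$ defines the skew form $A_f(\alpha,\beta)=f(\alpha\wedge\beta)$ on $H^0(\mathcal E)$. Its rank is at most $2r$ for $f\in\hs_r$.

Suppose that $f=p(Z,\lambda)$ with $\lambda$ nondegenerate. Then $A_f$ is the pullback of a nondegenerate form on $H^0(\mathcal E|_Z)$. If $Z$ is the complete intersection of a conic $q$ and a cubic, the Koszul complex gives $H^0(\mathcal E\otimes\cI_Z)=q\,H^0(T_{\PP^2}(-1))$, of dimension $3$. So $H^0(\mathcal E)$ maps onto $H^0(\mathcal E|_Z)$, and
\begin{equation}\label{young}
\operatorname{rank}A_f=12,\qquad\ker A_f=q\,H^0(T_{\PP^2}(-1)).
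\end{equation}

\begin{proposition}\label{quintic}
$\Sing(\sigma_6(v_5(\PP^2)))=\sigma_5(v_5(\PP^2))$.
\end{proposition}

\begin{proof}
Since $k=d+1$, the map $p$ is proper and surjective. Let $f=p(Z,\lambda)\notin\hs_5$. By Lemma~\ref{fiber}, $\lambda$ is nondegenerate and $Z$ meets each line in degree at most $3$.

Suppose first that $Z$ lies on a conic $q$. Since $h_3(Z)\ge4$, it lies on a cubic not divisible by $q$. If the two had a common line, the residual scheme of $Z$ with respect to that line would have degree at most $2$. The line would then meet $Z$ in degree at least $4$. So $Z$ is a complete intersection, and \eqref{young} applies.

The conormal space at $f$ to the locus $\operatorname{rank}A_f\le12$ is the image of $\bigwedge^2\ker A_f$. This is $q^2H^0(\cO(1))$, of dimension $3=c_6$. Hence $f$ is a smooth point.

Suppose now that $Z$ lies on no conic. Then $P_{\le2}\to P/I_Z$ is bijective, and $I_Z$ is generated by its four cubics. By nondegeneracy, these span the space of all cubics annihilating $f$. The scheme of any point of $p^{-1}(f)$ lies on at least four independent such cubics, so it equals $Z$. Thus $p^{-1}(f)$ is one point.

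Let $(\varphi,\mu)$ be in the kernel of $dp$. By \eqref{tv}, $\lambda(h\varphi(g))=-\mu(hg)=0$ for all $g\in I_Z\cap P_{\le3}$ and $h\in P_{\le2}$. So $\varphi=0$, and then $\mu=0$. Hence $p$ is an isomorphism over a neighborhood of $f$, and $f$ is a smooth point.
\end{proof}

\section{Proof of main results}\label{s5}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\le\kappa(d)$. Then $k\le d$ and $\cJ_{k,d}=\emptyset$. If $n\le3$ or $k\le5$, Theorem~\ref{small} gives $\Sing(\sigma_k)=\sigma_{k-1}$. Otherwise Proposition~\ref{five} gives a non-trivial singular point.

Let $k>\kappa(d)$. For the triples in $\mathcal S$, the equality $\Sing(\sigma_k)=\sigma_{k-1}$ holds by \cite{Han}, \cite[Example 6]{FH}, and Propositions~\ref{cat} and~\ref{quintic}. For those in $\mathcal S'$ it fails by Proposition~\ref{cat}. For all other triples it fails by Proposition~\ref{est} and Lemma~\ref{key}.
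\end{proof}

\begin{proof}[Proof of Theorem~\ref{sub}]
Smoothness follows from Theorem~\ref{small} in case (i), and from \cite[Theorems 1(iv) and 2(iv)]{FH} in case (ii). Assume that neither case holds, and fix $W\subset V$ of dimension $m+1$. We look for a non-trivial singular point of $\hs_k$ in $\hs_k(W)$.

If $k\le\kappa(d)$, then $m\ge4$ and $k\ge6$, so Proposition~\ref{five} and Lemma~\ref{retract} apply. Now let $k>\kappa(d)$. By \cite[Theorems 1--3]{FH}, the whole of $\Sigma_{k,d}(m)$ is singular in each of the following cases:
\begin{itemize}
\item $m=1$, where our assumptions force $k=d/2+1$;
\item $m\ge2$, $\hs_k(W)=S^dW$, and $(k,d,m)\ne(7,5,2),(5,3,3)$;
\item $(k,d,m)=(5,4,2)$ or $(9,4,3)$.
\end{itemize}
Recall that $m<k-1$. Theorem~\ref{main} for $\PP W$, together with Lemma~\ref{retract}, covers all other cases except
\[
(k,d,m)=(4,4,2),\ (6,5,2),\ (7,5,2),\ (5,3,3).
\]

In these four cases take $C\subset\PP W$ as in \S\ref{s22}. Let $f=g+\sum_{i=1}^{k-s}\ell_i^d$, with $g\in\Lambda$ and $\ell_i\in W$ general. Write $V=W\oplus U$. By \eqref{entry} and \eqref{tang},
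\[
T_f\hs_k\supset T_f\hs_k(W)\oplus(U\otimes Q),
\]
where $Q\subset S^{d-1}W$ is spanned by the $\ell_i^{d-1}$ and the $x^{d-1}$ with $[x]\in C$. In the four cases $\dim Q=5,9,10,7$ respectively, so $\dim Q>k$. Also $\dim\hs_k(W)=k(m+1)$. Hence $\dim T_f\hs_k>k(n+1)$, and $f$ is a singular point.

It remains to check that $f\notin\hs_{k-1}(W)$. For $(4,4,2)$, the middle catalecticant of $f$ has rank $4$. For $(6,5,2)$, we have $\operatorname{rank}A_f=12$ by \eqref{young}. For $(7,5,2)$, the kernel in \eqref{young} generates $\mathcal E$ at $[\ell_1]$, so $\operatorname{rank}A_f=14$. For $(5,3,3)$, let the plane $C$ vary too. The tangent space at $f$ to the resulting family contains $\Lambda\oplus\ell_1\langle\partial g\rangle\oplus\ell_1^2W$, where $\langle\partial g\rangle$ is the span of the partial derivatives of $g$. Its dimension is $10+3+4=17$, whereas $\dim\hs_4(W)=16$.
\end{proof}

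\section{Concluding remark}\label{s6}

Theorems~\ref{main} and~\ref{sub} decide in every case whether a non-trivial singular point exists. They do not describe all such points, and the description in Theorem~\ref{small} requires $k\le d$.

For the triples covered by Proposition~\ref{est}, inequality $(*_s)$ together with \eqref{entry} and \eqref{tang} shows that the whole join $J(\langle v_d(C)\rangle,\sigma_{k-s})$ lies in $\Sing(\sigma_k)$. Lemma~\ref{key} does not tell us which pair $(a,j)$ occurs in its proof. It is natural to ask whether that pair is always $(s,k-s)$, that is, whether a general point of this join always has border rank $k$.

\end{document}
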